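\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{P_{\max}}
\newcommand{\Wm}{W_{\max}}
\newcommand{\Bm}{B_{\max}}
\newcommand{\Boxed}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\par\medskip}

\title{Sharp Bounds for Prompt Scheduling of Selfish Weighted Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selfish jobs with private lengths and weights arrive online, and each immediately reserves a time interval from an anonymous menu. For the sum of weighted completion times, we give a deterministic menu with competitive ratio $(\frac12+\varepsilon)\ln \Pm+f(\Wm)+O(1)$. The largest length $\Pm$ and the largest weight $\Wm$ are not known in advance, and $f$ is any nondecreasing function with $\sum_k 1/f(2^k)<\infty$. Both the constant $\frac12$ and the condition on $f$ are best possible. Given a bound $\Bm$ on the weights, the optimal randomized ratio is $(\frac12+o(1))\ln(\Pm\Bm)$, and deterministic algorithms cannot attain it.
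\end{abstract}

\section{Introduction}

A scheduler is {\sl prompt} if it tells each job, on arrival, when and where it will run. Eden, Feldman, Fiat and Taub \cite{EFFT} studied prompt scheduling on $m$ identical machines when the jobs are selfish. An arriving job is shown a menu of priced intervals and takes the one it likes best. The designer wants a small sum of weighted completion times, and so must keep early intervals free for short or heavy jobs that may never come.

The main theorem of \cite{EFFT} is an $O(\log\Pm)$ competitive menu for jobs of weight one, which is optimal up to a constant factor. Their upper bounds for weighted jobs grow with the number of jobs $n$. When lengths and weights both vary, they also need an a priori bound $\Bm$ on the weights.

We extend that theorem to arbitrary weights and determine its leading constant. Call a nondecreasing $f:[1,\infty)\to(0,\infty)$ {\sl admissible} if $\sum_{k\ge0}1/f(2^k)<\infty$. A function growing like $\log W(\log\log W)^{1.01}$ is admissible, and one growing like $\log W\log\log W$ is not. There are three scenarios.
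\begin{enumerate}
\item {\sl Weight one.} A deterministic menu has ratio $(\frac12+\varepsilon)\ln\Pm+O(1)$. No prompt algorithm beats $\frac12\ln\Pm$, even if it is randomized, knows $\Pm$, and ignores incentives.
\item {\sl Arbitrary lengths and weights, with no prior information.} For every admissible $f$, a deterministic menu has ratio $(\frac12+\varepsilon)\ln\Pm+f(\Wm)+O(1)$. Admissibility is necessary already for unit lengths. In particular, the $\Omega(\log\Wm)$ lower bound of \cite{EFFT} cannot be matched.
\item {\sl Arbitrary lengths, and weights at most a known $\Bm$.} A randomized menu has ratio $(\frac12+\varepsilon)\ln(\Pm\Bm)+O(1)$, and $\frac12$ is again optimal. A deterministic menu achieves the constant $1+\varepsilon$. The best deterministic constant is strictly above $\frac12$; we do not determine its value.
\end{enumerate}
Table~\ref{tab} compares the bounds. Ours do not depend on $n$ or $m$. The additive constants depend on $\varepsilon$ and $f$; they are large, and we have not tried to reduce them.

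\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
Jobs & Upper bound in \cite{EFFT} & Upper bound here & Lower bound here\\ \hline
$w_j=1$ & $O(\log P)$ & $(\frac12+\varepsilon)\ln P$ & $\frac12\ln P$\\ \hline
$p_j=1$ & $O(\log W(\log\log W+\log n))$ & $f(W)$, $f$ admissible & $f$ must be admissible\\ \hline
arbitrary & none & $(\frac12+\varepsilon)\ln P+f(W)$ & both of the above\\ \hline
$w_j\le B$ & $O((\log n+\log P)\log B)$ & $(\frac12+\varepsilon)\ln(PB)$ (rand.) & $\frac12\ln(PB)$\\
 & & $(1+\varepsilon)\ln(PB)$ & $(\frac12+\delta)\ln B$ (det., $P=40$)\\ \hline
\end{tabular}
\caption{Competitive ratios up to additive constants, with $P,W,B$ short for $\Pm,\Wm,\Bm$. Unless marked otherwise, upper bounds are deterministic and lower bounds allow randomization. The earlier bound in the second row can be slightly below $f(W)$ when $n$ is very small relative to $W$.}
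\label{tab}
\end{table}

\subsection{Related Work}

The model is that of \cite{EFFT}, which is the closest work. Earlier, Fiat and Woeginger \cite{FW} considered unweighted, nonstrategic jobs that must be placed immediately on one machine. For sufficiently smooth nondecreasing $f$, they proved that ratio $O(f(n))$ is achievable exactly when $\sum_n 1/(nf(n))$ converges. Our criterion has the same form, with the largest weight in place of the number of jobs. Posted prices for other scheduling objectives appear in \cite{FFR,IMPS}.

Several of our tools are borrowed. The quadratic lower bound on the optimum goes back to Smith \cite{Smith} and to Eastman, Even and Isaacs \cite{EEI}. The prices follow Myerson's formula \cite{Myerson}. Moving a job randomly to the nearest vacancy on either side, while preserving its mean position, is one-dimensional internal diffusion limited aggregation \cite{DF}. It is also a discrete analogue of the shadow construction of Beiglb\"ock and Juillet \cite{BJ}. The constant $\frac12$ reflects the fact, due to Leinster and Willerton \cite{LW}, that a segment of length $L$ has {\sl magnitude} $1+L/2$. Our lower bounds release jobs in increasing order of density, as those of \cite{EFFT} do, and the batch sizes in Theorem~\ref{thm:half} are the weights from \cite{LW}. Apart from Smith's rule, everything we use is proved below.

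\section{The Model}

There are $m$ identical machines. Job $j$ has a release time $r_j\ge0$, a private length $p_j\in\mathbb Z^+$ and a private weight $w_j\in\mathbb Z^+$. Its {\sl type} is $(p_j,w_j)$ and its {\sl density} is $\rho_j=w_j/p_j$. Jobs arrive in index order, with $r_1\le r_2\le\cdots$. A prompt algorithm fixes a machine and a start time $s_j\ge r_j$ for job $j$ before it sees job $j+1$. The job then runs without interruption until $c_j=s_j+p_j$. We write $\vol(S)=\sum_{j\in S}p_j$.

A {\sl menu} is a possibly infinite set of entries $([b,e],q,\pi)$. Here $[b,e]$ is a free interval on machine $q$, with integer endpoints and $b\ge r_j$, and $\pi\ge0$ is its price. Among the entries with $e-b\ge p_j$, job $j$ takes one that minimizes $w_j(b+p_j)+\pi$, and the whole interval is reserved. The menu depends only on the current time and the earlier choices. The mechanism sees nothing of a job except its arrival and its choice. A randomized mechanism tosses its coins before it shows the menu, so jobs face no uncertainty.

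Let $\ALG=\sum_jw_jc_j$, and let $\OPT$ be the least cost of an offline preemptive schedule. An algorithm has ratio $R$ if $\E[\ALG]\le R\cdot\OPT$ on every fixed input.

Consider any schedule, preemptive or not, and list a set $S$ of jobs by completion time. Then $mc_j$ is at least the volume of the list up to and including $j$. Hence
\begin{equation}\label{eq:vol}
\sum_{j\in S}p_jc_j\ge \frac{\vol(S)^2}{2m}.
\end{equation}
Taking $S=\{j:\rho_j>\theta\}$ and integrating over $\theta>0$ gives
\begin{equation}\label{eq:opt}
\OPT\ge\frac1{2m}\sum_{i,j}p_ip_j\min\{\rho_i,\rho_j\}.
\end{equation}

\section{Dynamic Menu for Jobs with Arbitrary Lengths and Weights}

Section~\ref{sec:warm} explains the idea informally. Section~\ref{sec:cells} sets up the building blocks, Section~\ref{sec:menu} defines the menu, and Section~\ref{sec:analysis} analyzes it.

\subsection{Warmup: where the constant comes from}\label{sec:warm}

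Suppose that job $j$ raises the right side of \eqref{eq:opt} by $w_j\tau_j$. Running every job near its {\sl target} time $R\tau_j$ would give ratio about $R$, but many jobs may have the same target. If the densities span a factor $e^L$, we will see that the jobs with targets before $T$ have volume at most $(L+2)mT/R$. So for $R\approx L$ there is room to resolve all collisions by moving jobs earlier.

This is wasteful, since a job that runs early could pay for another to run late. If the moves balance out, it is enough that the targets leave room on average. We will need $\sum_jp_j(T-R\tau_j)^+\le mT^2/2$ for all $T$, and this holds already for $R\approx L/2$. The remaining work is to balance the moves online, to make jobs choose them, and to learn enough about a job from its choice.

\subsection{Grades, Cells and Targets}\label{sec:cells}

Fix a power of two $N\ge128$, and put $\eta=1/N$ and $\lambda=1+\eta$. The mechanism has two modes. Each specifies a number $B$, a {\sl grade} $\gamma(w)$ for every positive integer $w$, and a function $G$ on the grades.
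\begin{itemize}
\item {\sl Unbounded mode.} Here $B=1$ and $\gamma(w)=\lfloor\log_\lambda w\rfloor$. The values $G(0)\le G(1)\le\cdots$ are powers of two with $\sum_K1/G(K)\le\eta^{10}$.
\item {\sl Bounded mode.} Here $B=\Bm$, the only grade is $0$, and $G(0)=N^{10}$.
\end{itemize}
In both modes $\sum_K1/G(K)\le\eta^{10}$, and so $G(K)\ge(K+1)N^{10}$.

Cut each interval $[2^a,2^{a+1})$ with $2^a\ge N$ into $N$ equal {\sl cells}. Cell $k$ is $[t_k,t_{k+1})$, where $t_0=N$, and it spans all the machines. We have $t_{k+N}=2t_k$ and $\eta t_k/2\le t_{k+1}-t_k\le\eta t_k$. It follows that
\begin{equation}\label{eq:sums}
\sum_{k<u}t_k\le2Nt_u,\qquad \sum_{k<u}t_k^2\le Nt_u^2 .
\end{equation}
Cell $k$ is {\sl closed} once its reserved volume is at least $(1-2\eta)m(t_{k+1}-t_k)$, and {\sl open} until then. We will maintain the following invariant.
\begin{equation}\label{eq:inv}
\text{Cell $0$ is open, and $t_u\le Nt_\ell$ for any two successive open cells $\ell<u$.}\tag{I}
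\end{equation}

From the choice of job $i$, the mechanism will learn $p_i$ and an estimate $1\le\hat w_i\le w_i$. Put $\hat\rho_i=\hat w_i/p_i$. When job $j$ arrives, let
\[
P_j=\max_{i<j}p_i,\quad K_j=\max_{i<j}\gamma(\hat w_i),\quad G_j=G(K_j),\quad \mu_j=\alpha\bigl(\ln(P_jB)+2\bigr)+G_j,
\]
with $P_1=1$ and $K_1=0$. The constant $\alpha\ge\frac12$ is chosen below. For every type $(p,w)$ define
\[
\tau_j(p,w)=\frac1m\Bigl(\frac p2+\sum_{i<j}p_i\min\Bigl\{1,\frac{\hat\rho_i}{w/p}\Bigr\}\Bigr),\qquad
d_j(p,w)=\mu_j\tau_j(p,w)+G_j(r_j+p).
\]
The {\sl target} $k_j(p,w)$ is the first cell $k$ with $t_k\ge d_j(p,w)$. Call a function of $(p,w)$ {\sl monotone} if it is nondecreasing in $p$ and nonincreasing in $w$. The target is monotone.

\subsection{The Dynamic Menu}\label{sec:menu}

\noindent{\bf Choosing destinations.}
Each type gets an open {\sl destination} cell $h_j(p,w)$. Write $k_i$ and $h_i$ for the target and destination of $(p_i,\hat w_i)$ when job $i$ arrived. The {\sl drift} of cell $k$ is
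\[
Z_k=\sum_{i:\,k_i=k}p_i(t_k-t_{h_i}),
\]
summed over the jobs placed so far. Job $i$ is a {\sl pioneer} if $\gamma(\hat w_i)>K_i$.

If the target $k$ of $(p,w)$ is open, it is also the destination. Otherwise, let $\ell<k<u$ be the nearest open cells. The type goes {\sl left} to $\ell$ or {\sl right} to $u$, according to one of three rules.

\begin{description}
\item[Account rule] (unbounded mode, $\alpha=\frac12+20\eta$). Keep an account, initially empty, for every triple $(k',a,g)$ of a cell and two grades. The account is {\sl eligible} for $(p,w)$ if
\[
\ell<k'<u,\qquad a\le\gamma(p),\qquad g\ge\gamma(w),
\]
and its balance is at least $t_u$. A type goes right if and only if it has an eligible account. When job $j$ goes right, withdraw $t_u-t_k$ from an eligible account. When it goes left and is not a pioneer, deposit $t_k-t_\ell$ in account $(k,\gamma(p_j),\gamma(w_j))$.
\item[Random rule] (bounded mode, $\alpha=\frac12+20\eta$). If $Z_{k'}\ge\eta^2mt_{k'}^2$ for some $\ell<k'<u$, the type is {\sl forced} right. Otherwise it goes right if and only if $t_k\ge t_\ell+U_j(t_u-t_\ell)$. Here $U_j$ is a fresh uniform number in $[0,1]$, shared by all types.
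\item[Left rule] (bounded mode, $\alpha=1+10\eta$). Always go left.
\end{description}
Under each rule $h_j$ is monotone. For two types whose targets lie in the same run of closed cells, this can be read off the rule. For any other two types, an open cell lies weakly between their targets, and no type moves past an open cell.

\medskip\noindent{\bf Generating the menu.}
For job $j$, cut every cell into $\eta^5G_j$ equal {\sl pages}. On each machine, the reserved part of a page will always be a prefix of that page. The numbers $\eta^5G_j$ are nondecreasing powers of two, so pages only get subdivided, which preserves this property. A page is {\sl usable} if less than a $1-\eta$ fraction of it is reserved on some machine. Pages let the choice of a job reveal its target and its grade.

\Boxed{For every type $(p,w)$, with $k=k_j(p,w)$ and $h=h_j(p,w)$:
\begin{itemize}
\item Among the usable pages of cell $h$, in time order, take the one of rank
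\[N^2+(k-h)+\max\{0,\,K_j+1-\gamma(w)\}.\]
\item Let $q$ be the first machine whose reserved prefix in this page is shortest. Let $s(p,w)$ be the time at which that prefix ends.
\item Offer the interval $[s(p,w),s(p,w)+p]$ on machine $q$ at price
\[\pi(p,w)=p+\sum_{v=2}^{w}\bigl(v-\tfrac12\bigr)\bigl(s(p,v-1)-s(p,v)\bigr).\]
\end{itemize}
Once job $j$ has chosen an entry, let $\hat w_j$ be the least weight that generates this entry.}

The term $p$ in the price only breaks ties. If all weights are one and indifferent jobs prefer shorter intervals, we can offer just the entries with $w=1$, free of charge.

\begin{lemma}\label{lem:menu}
Suppose \eqref{eq:inv} holds when job $j$ arrives. Then the menu is valid, and the entry generated by $(p_j,w_j)$ is the job's unique best choice. The types $(p_j,w_j)$ and $(p_j,\hat w_j)$ have the same target and the same destination. Moreover, $\gamma(\hat w_j)=\gamma(w_j)$ unless $j$ is a pioneer.
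\end{lemma}
\begin{proof}
By \eqref{eq:inv},
\begin{equation}\label{eq:near}
\eta t_k\le t_h\le Nt_k\qquad\text{and}\qquad |k-h|\le N\log_2N<N^2.
\end{equation}
The requested rank therefore lies between $1$ and $2N^2+K_j+1$. At least an $\eta$ fraction of the pages of an open cell are usable, since $(1-\eta)^2\ge1-2\eta$. This gives at least $\eta^6G_j\ge(K_j+1)N^4$ usable pages, which is enough.

Next, $t_h\ge\eta G_j(r_j+p)\ge r_j$. The page length is a power of two, and it is at least $\eta t_h/(2\eta^5G_j)\ge Np$. So the offered interval has integer endpoints, fits in its page, and extends a reserved prefix.

The start time is strictly increasing in the pair (destination, rank), ordered lexicographically. Thus $s$ is monotone, and the prices are positive.

Let a job of type $(p,w)$ consider the entries of a fixed length $p'\ge p$. Passing from the entry of $(p',v-1)$ to that of $(p',v)$ changes its cost by
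\[\bigl(v-\tfrac12-w\bigr)\bigl(s(p',v-1)-s(p',v)\bigr).\]
If the two entries differ, this is negative for $v\le w$ and positive for $v>w$. So the entry of $(p',w)$ is the unique best one of length $p'$. Its cost is
\begin{equation}\label{eq:agent}
wp+p'+s(p',1)+\tfrac12\sum_{v=2}^w\bigl(s(p',v-1)+s(p',v)\bigr),
\end{equation}
which strictly increases with $p'$. Hence the job takes $p'=p$.

Finally, $w_j$ and $\hat w_j$ give the same start time, and so the same destination and rank. Both $k$ and $\max\{0,K_j+1-\gamma(w)\}$ are nonincreasing in $w$, so each of them is the same for the two weights. Thus the two grades are equal, or both exceed $K_j$.
\end{proof}

Every nonempty account has $g\le K_j$, so under the account rule a pioneer never goes right. The mechanism therefore knows $\gamma(w_j)$ whenever it has to update an account.

\subsection{Analysis}\label{sec:analysis}

\subsubsection{The targets leave enough room}

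Until \eqref{eq:inv} is established in Lemma~\ref{lem:inv}, we consider a prefix of the input in which it held at every arrival.

\begin{lemma}\label{lem:energy}
Let $S$ be a set of jobs with $\hat\rho_j\in[\rho,\rho e^L]$ and $\mu_j\ge\mu$ for all $j\in S$. Then
\[\sum_{j\in S}p_jt_{k_j}\ge\frac{\mu\,\vol(S)^2}{m(L+2)}.\]
\end{lemma}
\begin{proof}
Put $x_j=\ln(\hat\rho_j/\rho)\in[0,L]$ and $\varphi(y)=\sum_{j\in S:\,x_j\le y}p_je^{x_j-y}$. Since $t_{k_j}\ge\mu\tau_j(p_j,\hat w_j)$,
\[
\sum_{j\in S}p_jt_{k_j}\ge\frac{\mu}{2m}\sum_{i,j\in S}p_ip_je^{-|x_i-x_j|}=\frac\mu m\int_0^\infty\varphi^2 .
\]
Let $\psi(y)=1$ on $[0,L]$ and $\psi(y)=2e^{L-y}$ for $y>L$. Then $\int_x^\infty e^{x-y}\psi(y)\,dy=1$ for every $x\in[0,L]$, so $\int_0^\infty\varphi\psi=\vol(S)$. Also $\int_0^\infty\psi^2=L+2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

A job with $t_{k_j}\le T$ has $p_j\le T/G(K_j)$, and distinct pioneers have distinct values of $K_j$. Therefore
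\begin{equation}\label{eq:pioneers}
\vol\{j:\ j\text{ is a pioneer and }t_{k_j}\le T\}\le\eta^{10}T.
\end{equation}

\begin{lemma}\label{lem:room}
Let $S$ be a set of jobs with $t_{k_j}\le T$ for all $j\in S$. Then
\[
\vol(S)\le\Bigl(\frac1\alpha+2\eta\Bigr)mT\le 3mT,\qquad
\sum_{j\in S}p_j(T-t_{k_j})\le\Bigl(\frac1{4\alpha}+2\eta\Bigr)mT^2 .
\]
\end{lemma}
\begin{proof}
We remove three groups of jobs from $S$.
\begin{enumerate}
\item The shortest prefix $S_0$ of $S$, in arrival order, with volume at least $\eta mT$ (all of $S$ if there is none). Its volume is at most $\eta mT+\eta^{10}T$.
\item The pioneers. Their volume is at most $\eta^{10}T$.
\item The remaining jobs with $\hat\rho_j>B$. These occur only in unbounded mode, where $B=1$. Those with $\hat\rho_j\in[\lambda^K,\lambda^{K+1})$ satisfy $K\le\gamma(\hat w_j)\le K_j$, and so $\mu_j\ge G(K)$. By Lemma~\ref{lem:energy}, their volume $V_K$ satisfies $TV_K\ge G(K)V_K^2/(3m)$. Hence $\sum_{K\ge0}V_K\le3\eta^{10}mT$.
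\end{enumerate}
The removed volume is at most $2\eta mT$, which accounts for the term $2\eta$ in both bounds.

Let $S'$ be the rest of $S$, assumed nonempty, and let $V=\vol(S')$. Let $P^*$ be the largest length in $S_0$. Every $j\in S'$ has $P_j\ge P^*$. It also has $\hat\rho_j\ge1/P^*$. Otherwise $\hat\rho_i>\hat\rho_j$ for all $i\in S_0$, which gives $\tau_j(p_j,\hat w_j)\ge\eta T$ and $t_{k_j}\ge N^{10}\eta T>T$.

So Lemma~\ref{lem:energy} applies to $S'$ with $L=\ln(P^*B)$ and $\mu=\alpha(L+2)$. It gives $\sum_{S'}p_jt_{k_j}\ge\alpha V^2/m$. Consequently $V\le mT/\alpha$, and
\[\sum_{j\in S'}p_j(T-t_{k_j})\le TV-\frac{\alpha V^2}m\le\frac{mT^2}{4\alpha}.\qedhere\]
\end{proof}

\subsubsection{The invariant}

A cell $u$ that is open now has always been open, so no job has moved past it:
\begin{equation}\label{eq:barrier}
k_j<u\ \Rightarrow\ h_j\le u,\qquad\qquad k_j\ge u\ \Rightarrow\ h_j\ge u.
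\end{equation}

\begin{lemma}\label{lem:drift}
Under the account rule or the random rule, $\sum_{k<u}Z_k\le4\eta mt_u^2$ for every open cell $u$.
\end{lemma}
\begin{proof}
Under the random rule, $Z_k$ increases only while it is below $\eta^2mt_k^2$. One increase is at most $p_jt_k\le\eta^{10}t_k^2$. Thus $Z_k\le2\eta^2mt_k^2$, and the claim follows from \eqref{eq:sums}.

For the account rule, put $T=t_u$, $S=\{j:k_j<u\}$ and $x_j=t_{k_j}-t_{h_j}$. We must bound $\sum_{S}p_jx_j$. Since $u$ has always been open, the jobs of $S$ use only accounts $(k,a,g)$ with $k<u$, and no other job uses these accounts.

If $j\in S$ deposits in $(k,a,g)$, then $0<x_j\le T$ and $\lambda^a\le p_j<\lambda^{a+1}$, so $p_jx_j\le\lambda^ax_j+\eta p_jT$. If $j$ withdraws from $(k,a,g)$, then $x_j<0$ and $p_j\ge\lambda^a$, so $p_jx_j\le\lambda^ax_j$. In both cases the balance changes by $x_j$. Any other job is a pioneer or has $x_j=0$. By Lemma~\ref{lem:room} and \eqref{eq:pioneers},
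\[
\sum_{j\in S}p_jx_j\le\sum_{k<u}\sum_{a,g}\lambda^a\,\mathrm{balance}(k,a,g)+3\eta mT^2+\eta^{10}T^2 .
\]
A job deposits only in an account that is not eligible for it. The balance of that account must be below $T$, so all these balances stay below $2T$. If job $j$ has deposited in $(k,a,g)$, then $\lambda^a\le p_j\le t_k/G_j\le t_k/G(g)$. Summing the geometric series over $a$ and using \eqref{eq:sums}, the double sum is at most
\[
2T\sum_{k<u}\sum_g\frac{(N+1)t_k}{G(g)}\le4N(N+1)\eta^{10}T^2\le8\eta^8T^2 .
\]
The total is at most $4\eta mT^2$.
\end{proof}

\begin{lemma}\label{lem:inv}
Under each of the three rules, \eqref{eq:inv} always holds.
\end{lemma}
\begin{proof}
It holds initially. Suppose it held at all arrivals so far, and consider the state after the latest job is placed. Every job has $t_{h_j}\ge\eta G_j>t_0$, so cell $0$ is empty.

Suppose that $\ell<u$ are successive open cells with $T=t_u>Nt_\ell$. The closed cells between them cover $[2\eta T,T)$. Let $S=\{j:k_j<u\}$. By \eqref{eq:barrier}, $S$ contains every job in those cells, and $t_{h_j}\le T$ for all $j\in S$.

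It follows that $\vol(S)\ge(1-2\eta)^2mT\ge(1-4\eta)mT$. Under the left rule $1/\alpha\le1-9\eta$, and this contradicts Lemma~\ref{lem:room}.

It also follows that
\[
\sum_{j\in S}p_j(T-t_{h_j})\ge(1-2\eta)m\int_{2\eta T}^T(T-t)\,dt\ge\bigl(\tfrac12-3\eta\bigr)mT^2 .
\]
Under the other two rules $1/(4\alpha)\le\frac12-10\eta$. Lemmas~\ref{lem:room} and~\ref{lem:drift} then give
\[
\sum_{j\in S}p_j(T-t_{h_j})=\sum_{j\in S}p_j(T-t_{k_j})+\sum_{k<u}Z_k\le\bigl(\tfrac12-4\eta\bigr)mT^2,
\]
again a contradiction.
\end{proof}

\subsubsection{Comparison to the optimum}

\begin{lemma}\label{lem:targets}
We have $\sum_jw_jd_j(p_j,w_j)\le\Gamma\cdot\OPT$, where $\Gamma=\alpha(\ln(\Pm B)+2)+2G(\gamma(\Wm))$.
\end{lemma}
\begin{proof}
Since $\hat\rho_i\le\rho_i$, inequality \eqref{eq:opt} gives $\sum_jw_j\tau_j(p_j,w_j)\le\OPT$. Also $\sum_jw_j(r_j+p_j)\le\OPT$. Now use $P_j\le\Pm$ and $G_j\le G(\gamma(\Wm))$.
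\end{proof}

\begin{lemma}\label{lem:moves}
Under each of the three rules, $\E\sum_jw_jt_{h_j}\le\lambda\sum_jw_jt_{k_j}$.
\end{lemma}
\begin{proof}
For the left rule this is clear.

For the account rule, let $x_j=t_{k_j}-t_{h_j}$ as before. A job that deposits in $(k,a,g)$ has $w_j\ge\lambda^g$, and a job that withdraws from it has $w_j<\lambda^{g+1}$. Balances are never negative, so
\[\sum_{j:\,x_j<0}w_j|x_j|\le\lambda\sum_{j:\,x_j>0}w_jx_j.\]
Hence $-\sum_jw_jx_j\le\eta\sum_{j:\,x_j>0}w_jx_j\le\eta\sum_jw_jt_{k_j}$, as required.

For the random rule, $\hat w_j$ is the least weight that has the same target as $w_j$ at length $p_j$. By induction, the estimates and the targets do not depend on the coins. Let $Y_k$ be the part of $Z_k$ contributed by jobs that were not forced, so that $Z_k\le Y_k$. Given the past, a random move from $k$ to $\ell$ or $u$ changes $Y_k$ by an amount with mean zero and variance
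\[p_j^2(t_k-t_\ell)(t_u-t_k)\le p_j\cdot\eta^{10}t_k\cdot Nt_k^2 .\]
The jobs with target $k$ have volume at most $3mt_k$, by Lemma~\ref{lem:room}. So at any fixed arrival $\E[Y_k^2]\le3\eta^9mt_k^4$, and Chebyshev's inequality gives $\Pr[Z_k\ge\eta^2mt_k^2]\le3\eta^5$.

By \eqref{eq:inv}, only cells at distance less than $N^2$ from $k_j$ can force job $j$. It is therefore forced with probability at most $6\eta^3$, and in that case $t_{h_j}\le Nt_{k_j}$. If it is not forced, the conditional mean of $t_{h_j}$ is $t_{k_j}$. Thus $\E[t_{h_j}]\le(1+6\eta^2)t_{k_j}\le\lambda t_{k_j}$.
\end{proof}

Every job finishes inside its destination, so $c_j\le\lambda t_{h_j}$. By Lemma~\ref{lem:menu}, $k_j$ is the target of the true type, so $t_{k_j}\le\lambda d_j(p_j,w_j)$. Together with Lemmas~\ref{lem:targets} and~\ref{lem:moves}, this yields
\begin{equation}\label{eq:final}
\E[\ALG]\le\lambda^3\,\Gamma\cdot\OPT .
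\end{equation}

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and every admissible $f$, there is a deterministic menu mechanism, with no prior information about the jobs, whose competitive ratio is at most
\[\bigl(\tfrac12+\varepsilon\bigr)\ln\Pm+f(\Wm)+C.\]
The constant $C$ depends only on $\varepsilon$ and $f$.
\end{theorem}
\begin{proof}
Use the account rule, with $N$ so large that $\lambda^3\alpha\le\frac12+\varepsilon$. Since $\lambda^N\ge2$, we have $\sum_K1/f(\lambda^K)\le N\sum_k1/f(2^k)<\infty$. Let $G(K)$ be the least power of two that is at least $\max\{C_0,f(\lambda^K)/5\}$. By dominated convergence, $\sum_K1/G(K)\le\eta^{10}$ once $C_0$ is large. Since $\lambda^3\le5/4$, we have $2\lambda^3G(\gamma(\Wm))\le f(\Wm)+5C_0$. Now apply \eqref{eq:final}.
\end{proof}

\begin{theorem}\label{thm:bounded}
Suppose a bound $\Bm$ on the weights is known, while $\Pm$ is not. For every $\varepsilon\in(0,1)$ there is a randomized menu mechanism with ratio $(\frac12+\varepsilon)\ln(\Pm\Bm)+O(\varepsilon^{-10})$, and a deterministic one with ratio $(1+\varepsilon)\ln(\Pm\Bm)+O(\varepsilon^{-10})$.
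\end{theorem}
\begin{proof}
Apply \eqref{eq:final} to the random rule and to the left rule, with $N=\Theta(1/\varepsilon)$.
\end{proof}

\subsection{Jobs that may delay their arrival}

In our model only lengths and weights are private. Eden et al.\ also note that their jobs gain nothing by arriving late. We do not claim this for the rules above, but it can be had at the expense of a constant factor.

Take $N=128$ and $\alpha=\frac12+20\eta$, always go right, and treat each cell as a single page. Keep the definitions of $\pi$, $\hat w_j$ and $k_j=k_j(p_j,\hat w_j)$. The start times are still monotone, so each job takes its own entry. Lemmas~\ref{lem:energy} and~\ref{lem:room} use only the estimated weights, and all drifts are nonpositive, so Lemma~\ref{lem:inv} still holds. By \eqref{eq:near}, $c_j\le N\lambda^2d_j(p_j,w_j)$. Lemma~\ref{lem:targets} now gives ratio $O(\log\Pm+f(\Wm))$ in unbounded mode, and $O(1+\log(\Pm\Bm))$ in bounded mode.

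As time passes and other jobs arrive, targets only move later and cells only fill up. Hence no start time $s(p,v)$ ever decreases, and neither does the cost \eqref{eq:agent}. So waiting does not help.

\section{Lower Bounds for any Prompt Online Algorithm}

The bounds in this section hold for every $m$, and for randomized algorithms that see the true types. Fix types with densities $\rho_1<\dots<\rho_\nu$, positive numbers $v_1,\dots,v_\nu$, and a large $X$.

\Boxed{For $k=1,\dots,\nu$: a batch of jobs of the $k$th type, with total volume $Xv_k+O(1)$, arrives at time $0$.}

\begin{lemma}\label{lem:batches}
Suppose that, for all $X$ and $k$, an algorithm has ratio $R_k$ on the input formed by the first $k$ batches. Then, with $1/\rho_{\nu+1}=0$,
\[
\Bigl(\sum_kv_k\Bigr)^2\le\sum_kR_k\Bigl(\frac1{\rho_k}-\frac1{\rho_{k+1}}\Bigr)\sum_{i,l\le k}v_iv_l\min\{\rho_i,\rho_l\}.
\]
\end{lemma}
\begin{proof}
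Let $A_k$ be the expected cost of the first $k$ batches, with $A_0=0$. By promptness, it does not depend on whether further batches arrive. List scheduling by decreasing density starts each job no later than $1/m$ times the volume ahead of it. Hence
\[A_k\le R_k\frac{X^2}{2m}\sum_{i,l\le k}v_iv_l\min\{\rho_i,\rho_l\}+O(X).\]
On the other hand, \eqref{eq:vol} gives
\[
\frac{X^2}{2m}\Bigl(\sum_kv_k\Bigr)^2-O(X)\le\E\sum_jp_jc_j=\sum_k\frac{A_k-A_{k-1}}{\rho_k}=\sum_kA_k\Bigl(\frac1{\rho_k}-\frac1{\rho_{k+1}}\Bigr).
\]
Combine the two bounds and let $X\to\infty$.
\end{proof}

\begin{theorem}\label{thm:half}
Let $P$ and $B$ be positive integers. If a prompt algorithm has ratio $R$ on all inputs with lengths at most $P$ and weights at most $B$, then $R\ge\frac12\ln(PB)+\frac12$.
\end{theorem}
\begin{proof}
Use the densities $\frac1P,\dots,\frac12,1,2,\dots,B$. Put $\theta_0=\theta_\nu=1$ and $\theta_i=\frac{\rho_{i+1}-\rho_i}{\rho_{i+1}+\rho_i}$ for $0<i<\nu$. Let $v_i=(\theta_{i-1}+\theta_i)/2$. Since $(1+\theta_i)\rho_i/\rho_{i+1}=1-\theta_i$, induction from the two ends gives
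\[
\sum_{l\le i}v_l\frac{\rho_l}{\rho_i}=\frac{1+\theta_i}2,\qquad\sum_{l>i}v_l\frac{\rho_i}{\rho_l}=\frac{1-\theta_i}2 .
\]
With $R_k=R$, the right side of Lemma~\ref{lem:batches} telescopes to
\[R\sum_{i,l}v_iv_l\frac{\min\{\rho_i,\rho_l\}}{\max\{\rho_i,\rho_l\}}=R\sum_iv_i.\]
Therefore
\[
R\ge\sum_iv_i=1+\sum_{i=1}^{P-1}\frac1{2i+1}+\sum_{i=1}^{B-1}\frac1{2i+1}\ge1+\frac12\ln\frac{2P}3+\frac12\ln\frac{2B}3\ge\frac12\ln(PB)+\frac12.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sum}
If a prompt algorithm has ratio $f(\Wm)$ on all inputs with unit lengths, then $\sum_{k\ge0}1/f(2^k)\le82$.
\end{theorem}
\begin{proof}
Write $f_k=f(2^k)$. Call $k$ {\sl good} if $f_k2^{-k/2}\le f_i2^{-i/2}$ for all $i<k$. Take any finite set of good indices. For each index $k$ in it, use a batch of weight $2^k$ with $v_k=1/f_k$. For indices $i\le l\le k$ in the set, $f_kv_l\le2^{(k-i)/2}$. Lemma~\ref{lem:batches} gives
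\[
\Bigl(\sum_kv_k\Bigr)^2\le2\sum_{i\le l\le k}f_kv_lv_i2^{i-k}\le2\sum_iv_i\sum_{d\ge0}(d+1)2^{-d/2}\le24\sum_iv_i .
\]
So the sum of $1/f_k$ over all good $k$ is at most $24$.

For an arbitrary $k$, let $i\le k$ be the last good index. It minimizes $f_i2^{-i/2}$ over $\{0,\dots,k\}$, so $1/f_k\le2^{-(k-i)/2}/f_i$. The full sum is thus at most $24/(1-2^{-1/2})<82$.
\end{proof}

Theorems~\ref{thm:main}, \ref{thm:half} and~\ref{thm:sum}, with $f(W)=R(1,W)$, give the following characterization.

\begin{corollary}
Let $R(P,W)\ge1$ be nondecreasing in both arguments. A prompt algorithm with no prior information and ratio $O(R(\Pm,\Wm))$ exists if and only if $R(P,1)=\Omega(\log P)$ and $\sum_k1/R(1,2^k)<\infty$. When one exists, it can be taken to be a deterministic menu mechanism.
\end{corollary}

\section{A Stronger Lower Bound for Deterministic Algorithms}

We now show that the constant $\frac12$ in Theorem~\ref{thm:bounded} requires randomization. Before a deterministic algorithm can place a job late, it must save up by placing others early. The adversary watches these savings, and devalues them by raising the weights.

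\begin{theorem}\label{thm:det}
There is an absolute constant $\delta>0$ such that the following holds for all large $B$. On one machine, with lengths at most $40$ and weights at most $B$, every deterministic prompt algorithm has ratio at least $(\frac12+\delta)\ln B$.
\end{theorem}
\begin{proof}
It suffices to prove this for real weights in $[1,B]$. Indeed, let $M=\lceil\ln B\rceil$. Replacing $w$ by $\lceil Mw\rceil$ turns an algorithm for integer weights up to $B$ into one for real weights in $[1,B/M]$, and multiplies the ratio by at most $1+1/M$.

Let the algorithm have ratio $R$. We may assume $R\le0.501\ln B$. Let $Q$ be a large integer constant. Below, $O(\cdot)$ hides absolute constants, and $O_Q(1)$ may depend on $Q$ but not on $B$. All jobs arrive at time $0$.

\Boxed{Release $Q$ initial jobs of type $(1,1)$, and set $\rho_0=1$. For $j=1,2,\dots$:
\begin{itemize}
\item For the jobs released so far, let $H_j$ be their total weight, and let $A_j=(\OPT-\ALG/R)/Q\ge0$.
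\item Set
\[\rho_j=\max\Bigl\{\rho_{j-1},\ \min\Bigl\{\frac{H_j+200A_j}Q,\frac{H_j}{Q-6000}\Bigr\}\Bigr\},\qquad z_j=Q-\frac{H_j}{\rho_j}.\]
\item Set $p_j=\min\{40,\lfloor z_j/100\rfloor+1\}$ and $w_j=\rho_jp_j$. If $w_j>B$, put $n=j-1$ and stop. Otherwise release job $j$.
\end{itemize}}

Put $\beta_j=A_j/\rho_j$. By induction $H_j/Q\le\rho_j\le H_j/(Q-6000)$, so $0\le z_j\le6000$. The definition of $\rho_j$ also gives
\begin{equation}\label{eq:adv}
z_j<6000\ \Rightarrow\ \beta_j\le z_j/200,\qquad\qquad\rho_j>\rho_{j-1}\ \Rightarrow\ \beta_j\ge z_j/200 .
\end{equation}
All sums below run over $1\le j\le n$. Let $V=\sum p_j$ and $x_j=c_j/(RQ)$.

\medskip\noindent{\sl Growth of the weights.}
We have $H_{j+1}/H_j=1+p_j/(Q-z_j)$. So the process stops, and $\ln B\le\sum\ln(1+p_j/(Q-z_j))+O_Q(1)$. This implies $V\ge(Q-6000)\ln B-O_Q(1)$. Expanding the logarithm to second order, it also implies
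\begin{equation}\label{eq:growth}
Q\ln B\le V+\frac1Q\sum\Bigl(p_jz_j-\frac{p_j^2}2\Bigr)+O(V/Q^2)+O_Q(1).
\end{equation}

\noindent{\sl Loss of savings.}
Job $j$ has the highest density so far. By Smith's rule, an optimal schedule runs jobs by decreasing density, so job $j$ raises $\OPT$ by $p_j(w_j+H_j)$. Hence $\beta_j'=A_{j+1}/\rho_j$ satisfies
\begin{equation}\label{eq:bank}
0\le\beta_j'=\beta_j+p_j(1-x_j)+\frac{p_j^2-p_jz_j}Q .
\end{equation}
Let $\xi_j=\rho_{j+1}/\rho_j-1\ge0$ and $z_j'=z_j-p_j$. Then $z_{j+1}-z_j'=\xi_j(Q-z_{j+1})\in[0,\xi_jQ]$. By \eqref{eq:adv},
\[
\beta_j'-\beta_{j+1}=\xi_j\beta_{j+1}\ge\frac{(z_{j+1}-z_j')z_{j+1}}{200Q}\ge\frac{z_{j+1}^2-(z_j')^2}{400Q}.
\]
Sum over $j$, using $\beta_{n+1}\ge0$, $\beta_1\le Q$ and $z_j^2-(z_j')^2=2p_jz_j-p_j^2$. With \eqref{eq:bank}, this gives
\begin{equation}\label{eq:loss}
\sum p_j(1-x_j)\ge\frac1Q\sum\Bigl(p_jz_j-p_j^2+\frac{p_jz_j}{200}-\frac{p_j^2}{400}\Bigr)-O_Q(1).
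\end{equation}

\noindent{\sl Capacity of the machine.}
By \eqref{eq:vol}, $\sum p_j(2-x_j)\le2V-V^2/(2RQ)\le2RQ$. Combining this with \eqref{eq:growth} and \eqref{eq:loss},
\begin{equation}\label{eq:gain}
2RQ\ge Q\ln B+\frac1Q\sum p_jg_j-O(V/Q^2)-O_Q(1),\qquad\text{where } g_j=\frac{z_j}{200}-\frac{p_j}2-\frac{p_j}{400}.
\end{equation}
The choice of $p_j$ ensures that $g_j\ge-0.6$ always, and that $g_j=9.9$ when $z_j=6000$.

If $z_j<6000$, then $\beta_j/p_j\le z_j/(200p_j)\le\frac34$. For $Q\ge800$, \eqref{eq:bank} then gives $x_j\le1.8$. The jobs with $z_j<6000$ thus have volume at most $1.8RQ\le0.9018\,Q\ln B$. This is at most $0.91V$ when first $Q$ and then $B$ are taken large. So
\[\sum p_jg_j\ge(-0.6\cdot0.91+9.9\cdot0.09)V=0.345V.\]
For a large enough constant $Q$, \eqref{eq:gain} now yields $2RQ\ge(Q+0.3)\ln B-O_Q(1)$. Any $\delta<0.15/Q$ will do.
\end{proof}

\end{document}
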